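\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rt}[1]{\mathtt{#1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Qd}{Q^{\mathrm{det}}}
\newcommand{\Qr}{Q^{\mathrm{rand}}}

\title{The Closure of Sparse Triple Sets and Tree Reconstruction in Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triple query reveals which two of three given leaves are most closely related in an unknown rooted binary tree on $n$ leaves. The tree can be recovered with $\Theta(n\log n)$ adaptive queries, whereas $\Theta(n^3)$ are needed if all queries are asked at once. We determine the complexity between these extremes, where the queries are asked in $k$ rounds. For deterministic algorithms it is $n^{1+2/k}$, up to a polylogarithmic factor. For randomized algorithms and every fixed $k$ it is $\Theta(n^{\mu_k})$, where $\mu_k=k/(k-1)$ for $k\ge 8$, while $\mu_1,\dots,\mu_7$ are $3$, $2$, $21/13$, $55/39$, $9/7$, $573/473$ and $3383/2895$. Thus, in contrast to sorting, randomization saves a polynomial factor as soon as three rounds are available. The deterministic algorithm rests on the description of the closure of a triple set by two-component Aho graphs. We use it to show that there are $m$ fixed queries whose answers imply all but $O(n^4\log^5 n/m)$ triples of every tree. The results carry over to unrooted trees and quartet queries.
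\end{abstract}

\section{Introduction}

A rooted binary tree is determined by its triples, that is, by its restrictions to three leaves. In phylogenetics, a triple is the outcome of an experiment on three species \cite{KLW}. In hierarchical clustering, it is the answer of a person who is shown three items \cite{EK}. In both settings the answers are expensive, and one asks how many are needed to recover a tree on $n$ leaves. If each query may depend on all earlier answers, then $\Theta(n\log n)$ queries are necessary and sufficient \cite{PT,KLW,BFPO}. Emamjomeh-Zadeh and Kempe \cite{EK} showed that $\Omega(n^3)$ queries are needed without adaptivity. Since experiments can be run in batches, Afshar, Goodrich, Matias and Osegueda \cite{AGMO} introduced the number of \emph{rounds} as a second resource. They gave a randomized algorithm with $O(n\log n)$ queries in $O(\log n)$ rounds.

To our knowledge, the number of queries needed with $k$ rounds has remained open for every constant $k\ge2$. The corresponding problem for sorting is classical, and its answer is $n^{1+1/k}$ up to logarithmic factors, with or without randomization \cite{HH,AAV,Pip,AA1,AA2}. It has also been solved for deterministic algorithms that learn a flat partition \cite{BMS}. Since a caterpillar encodes a linear order, the sorting bounds imply that trees require $\Omega(n^{1+1/k})$ queries. We are not aware of a better lower bound for any $k\geq 2$.

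In this contribution we settle the problem, up to constant factors for randomized algorithms and up to polylogarithmic factors for deterministic ones. The exponents of $n$ are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|cccccccc}
\text{rounds} & 1&2&3&4&5&6&7&k\ge 8\\ \hline
\text{deterministic} & 3&2&\frac53&\frac32&\frac75&\frac43&\frac97&1+\frac2k\\
\text{randomized} & 3&2&\frac{21}{13}&\frac{55}{39}&\frac97&\frac{573}{473}&\frac{3383}{2895}&1+\frac1{k-1}
\end{array}
\]
The sorting exponent is never attained, and the two rows differ for all $k\ge3$.

An algorithm with few rounds must infer most triples instead of asking for them. The triples implied by a set $R$ of answers form its \emph{closure} \cite{BS}. Building on a criterion of Bryant \cite{Bry}, Hellmuth and Seemann \cite{HS} showed that the closure is a disjoint union of blocks $\R_{A,B}$, where $A$ and $B$ are the two components of an Aho graph. They also showed that these pairs are found by repeatedly shrinking the leaf set to connected components. In \cite{HS}, this idea is used to find smallest subsets of $R$ with the same closure and to compute the closure. We use it to prove that the closure is \emph{large}: for the answers to a suitable sparse family of queries, a shrinking procedure of this kind discards very few leaves, whatever the tree is.

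Several other ingredients have predecessors. Asking the unresolved members of an expanding family is the strategy behind deterministic sorting in rounds, and Lemma~\ref{lem:paths} is a variant of the expansion arguments used there \cite{Pip,AA1}. Our deterministic adversary is modelled on those for sorting \cite{HH,AAV}. Locating a leaf by comparing it with representatives of subtrees goes back to \cite{PT,KLW}, and our moment estimates are in the style of Clarkson and Shor \cite{CS}. A randomly labelled balanced tree is the hard instance for one round in \cite{EK}.

We fix the notation in Section~\ref{sec:prelim}. Section~\ref{sec:closure} bounds the number of triples that a sparse family of queries leaves undetermined. From this we obtain the deterministic complexity in Section~\ref{sec:det}. The randomized complexity is the subject of Section~\ref{sec:rand}. Section~\ref{sec:further} collects consequences, including those for quartets, and Section~\ref{sec:end} lists what remains open.

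\section{Preliminaries}\label{sec:prelim}

Throughout, $L$ is a set of $n\ge3$ leaves, and $\log$ is the binary logarithm. A \emph{tree} is a rooted binary tree whose leaves are labelled bijectively by $L$ or by a subset of $L$. A \emph{cluster} is the set of leaves below a vertex. We write $T|X$ for the restriction of $T$ to $X\subseteq L$. The tree $T$ \emph{displays} the triple $\rt{ab|c}$ if some cluster contains $a$ and $b$ but not $c$. Hence $T$ displays exactly one triple on each $3$-set of leaves. For a family $S$ of $3$-sets, $T[S]$ denotes the set of triples that $T$ displays on the members of $S$.

A triple set $R$ is \emph{consistent} if some tree on $L$ displays all its members. Its \emph{closure} $\cl(R)$ then consists of the triples displayed by all such trees. We call a $3$-set \emph{undetermined} if $\cl(R)$ contains no triple on it, and we write $U(R)$ for the family of undetermined $3$-sets.

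For $X\subseteq L$, the \emph{Aho graph} $[R,X]$ has vertex set $X$, and $a,b\in X$ are adjacent if $\rt{ab|c}\in R$ for some $c\in X$ \cite{ASSU}. For disjoint sets $A$ and $B$, let $\R_{A,B}$ be the set of all triples $\rt{xy|z}$ with $x,y$ in one of the two sets and $z$ in the other. By \cite[Thm.~5.1]{HS}, the closure is the disjoint union of the sets $\R_{A,B}$ over the maximal pairs for which $[R,A\cup B]$ has exactly the two components $A$ and $B$. We need only one inclusion of this result, and we recall its proof.

\begin{lemma}[\cite{Bry,HS}]\label{lem:block}
Let $R$ be consistent. If the disjoint non-empty sets $A$ and $B$ both induce connected subgraphs of $[R,A\cup B]$, then $\R_{A,B}\subseteq\cl(R)$.
\end{lemma}
\begin{proof}
Let $T$ display $R$, and let $v$ be the lowest common ancestor of $A\cup B$. An edge $ab$ of $[R,A\cup B]$ stems from a triple $\rt{ab|c}$ with $c$ below $v$. Hence $a$ and $b$ lie below the same child of $v$. Thus each of $A$ and $B$ lies below a single child. By the choice of $v$ these children are distinct, and $T$ displays $\R_{A,B}$.
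\end{proof}

A \emph{query} is a $3$-set, and its answer is the triple that the unknown tree $T$ on $L$ displays on it. A \emph{$k$-round algorithm} asks $k$ families of queries, each of which may depend on the answers to the earlier families, and then outputs a tree. Only queries are counted.

\begin{definition}
$\Qd_k(n)$ is the least $M$ such that some deterministic $k$-round algorithm recovers every tree on $n$ leaves with at most $M$ queries in total. $\Qr_k(n)$ is the least $M$ such that some randomized $k$-round algorithm asks at most $M$ queries and recovers each tree with probability at least $2/3$.
\end{definition}

An algorithm that is always correct and asks $M$ queries in expectation can be stopped after $3M$ queries. It therefore shows that $\Qr_k(n)\le 3M$.

\section{The Closure of Sparse Triple Sets}\label{sec:closure}

In this section we show that one fixed family of queries determines most triples of every tree. The following property is all that we require of the family.

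\begin{definition}
A \emph{box system} is a list $(P;X_1,Y_1,\dots,X_r,Y_r)$, $r\geq1$, of pairwise disjoint non-empty subsets of $L$. Its \emph{support} is their union, and its \emph{volume} is $|P|\sum_i|X_i||Y_i|$. A family $S$ of $3$-sets \emph{meets} the system if $\{z,x,y\}\in S$ for some $i$ and some $z\in P$, $x\in X_i$, $y\in Y_i$.

For $K\ge1$, we call $S$ \emph{$K$-piercing} if it meets every box system whose volume is more than $K$ times the size of its support.
\end{definition}

\begin{lemma}\label{lem:piercing}
Let $U$ be a family of $3$-sets, $0<p\le1$ and $K=4\ln n/p$. There is a $K$-piercing family $S$ with $|S\cap U|\le 2p|U|$.
\end{lemma}
\begin{proof}
Put each $3$-set into $S$ independently with probability $p$. There are at most $n^{2w}$ box systems with a support of size $w$. Each of them that has volume more than $Kw$ is missed with probability at most $e^{-pKw}=n^{-4w}$. So $S$ fails to be $K$-piercing with probability at most $\sum_{w\ge3}n^{-2w}<1/2$. By Markov's inequality, $|S\cap U|>2p|U|$ has probability at most $1/2$.
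\end{proof}

The next lemma concerns ordered graphs. It will be applied to the leaves that branch off a path of the tree.

\begin{lemma}\label{lem:paths}
Let $G$ be a graph on a linearly ordered set $V$ with $|V|\le n$. Assume that $\sum_i|X_i||Y_i|\le\beta$ whenever $X_1,Y_1,\dots,X_r,Y_r\subseteq V$ are pairwise disjoint and no edge joins $X_i$ to $Y_i$ for any $i$. Then all but $O(\beta\log^3n)$ pairs $x<y$ are joined by an increasing path.
\end{lemma}
\begin{proof}
Let $V=\{1,\dots,|V|\}$ and $\ell=\lceil\log n\rceil$. Call a pair \emph{missing} if no increasing path joins it. The non-adjacent pairs with a given difference $y-x$ form two matchings, so there are at most $2\beta$ of them. Hence $O(\beta\ell)$ missing pairs have $y-x<8\ell$. Every other pair satisfies $2\ell s\le y-x<4\ell s$ for a power of two $s$ with $4\le s\le n$. It suffices to show that each $s$ accounts for $O(\beta\ell^2)$ missing pairs.

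Append vertices that are adjacent to all others until $s$ divides $|V|$. This affects neither the hypothesis nor the paths between old vertices. Cut $V$ into consecutive intervals $V_1,V_2,\dots$ of size $s$. Let $a_t$ be the largest size of a subset of one of $V_t,V_{t+1}$ that has no neighbour in some set of $s/4$ vertices of the other. Applying the hypothesis to the even and to the odd indices gives $\sum_ta_t\le8\beta/s$.

Let $j-i\ge2\ell$ and $a=\max\{a_i,\dots,a_{j-1}\}$. We claim that $V_i\times V_j$ contains at most $8as$ missing pairs. This is trivial if $a>s/8$, so let $a\le s/8$. Put $m=i+\ell$ and $V_m^*=V_m$. For $t=m-1,\dots,i$ we construct a set $V_t^*\subseteq V_t$ that omits at most $a$ vertices.

Given $V_{t+1}^*$, every set of more than $a$ vertices of $V_t$ has more than $3s/4-a\ge 5s/8$ neighbours in $V_{t+1}^*$. Let $E\subseteq V_t$ be a largest set that has size at most $2a$ and at most $2|E|$ neighbours in $V_{t+1}^*$. Since $4a\le s/2$, we have $|E|\le a$. Put $V_t^*=V_t\setminus E$. If $X\subseteq V_t^*$ and $1\le|X|\le a$, then $X$ has more than $2|X|$ neighbours in $V_{t+1}^*$, as otherwise $E\cup X$ would contradict the choice of $E$. So every non-empty $X\subseteq V_t^*$ has more than $\min\{2|X|,s/2\}$ neighbours in $V_{t+1}^*$.

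Since $2^\ell\ge s$, each vertex of $V_i^*$ reaches more than half of $V_m$ by increasing paths. By symmetry, all but at most $a$ vertices of $V_j$ are reached from more than half of $V_m$. Thus at most $2as$ pairs are missing, which proves the claim.

A pair that belongs to $s$ lies in some $V_i\times V_j$ with $2\ell\le j-i\le4\ell$. Each index $t$ satisfies $i\le t<j$ for at most $16\ell^2$ such choices of $(i,j)$. So $s$ accounts for at most $8s\cdot16\ell^2\sum_ta_t=O(\beta\ell^2)$ missing pairs.
\end{proof}

We now construct large pairs $\{A,B\}$ for Lemma~\ref{lem:block}. There is a circular dependence to overcome. The leaves outside a cluster can be compared with each other through a connected core of the cluster. However, the edges that connect the core are supplied by those outer leaves. As in \cite[Alg.~2]{HS}, we shrink to a connected component until nothing changes.

\begin{lemma}\label{lem:step}
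Let $S$ be $K$-piercing, let $T$ be a tree on $L$, and let $R=T[S]$. Every set $X\subseteq L$ of $N\ge2$ leaves has a partition into parts of size at most $0.9N$ such that only $O(KN\log^3n)$ undetermined $3$-subsets of $X$ are not contained in a part.
\end{lemma}
\begin{proof}
Put $\lambda=K\log^3n$, and let $c_0$ be a large absolute constant. If $N^2\le c_0\lambda$, then the partition into singletons will do. So assume that $N^2>c_0\lambda$; in particular, $N\ge30$.

Descending from the root of $T|X$ into larger children, we find a cluster $Z$ of $T|X$ with $N/3\le|Z|\le2N/3$. Let $V=X\setminus Z$. For $x\in X$, let $h(x)$ be the least $i\ge0$ such that $x$ lies below the $i$-th ancestor of the vertex of $T|X$ with cluster $Z$. For distinct $z,z'\in Z$ and distinct $x,y\in V$, the tree $T$ displays
\begin{equation}\label{eq:types}
\rt{zz'|x},\qquad \rt{xz|y}\ \text{ if }h(x)<h(y),\qquad \rt{xy|z}\ \text{ if }h(x)=h(y).
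\end{equation}
List $V$ in non-decreasing order of $h$. Let $F$ consist of the first $\lceil N/12\rceil$ leaves and $H$ of the next $\lceil N/12\rceil$ leaves. Put $W=\{y\in V: h(y)\ge\max_{u\in H}h(u)\}$. Our partition consists of $X\setminus W$ and the level sets of $h$ in $W$. The latter have size at most $|V|\le2N/3$, and $X\setminus W\subseteq Z\cup F\cup H$ has size at most $5N/6+2\le0.9N$.

In what follows, $P$ denotes a subset of $Z$ with $|P|\ge N/6$. Let $G_P$ be the graph on $V$ in which $x$ and $y$ are adjacent if $\{z,x,y\}\in S$ for some $z\in P$. Write $x\preceq_Py$ if $G_P$ contains a path from $x$ to $y$, possibly of length zero, along which $h$ does not decrease. A pair $(x,y)\in V^2$ is \emph{$P$-bad} if $h(x)\le h(y)$ but $x\not\preceq_Py$. Define
\begin{align*}
F(P)&=\{x\in F: x\preceq_Pu\text{ for more than half of all }u\in H\},\\
W(P)&=\{y\in W: u\preceq_Py\text{ for more than half of all }u\in H\}.
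\end{align*}
By transitivity, $x\preceq_Py$ for all $x\in F(P)$ and $y\in W(P)$.

\begin{description}
\item[\emph{Claim 1:}] \emph{There are $O(\lambda)$ $P$-bad pairs. Moreover, $|W\setminus W(P)|=O(\lambda/N)$ and $|F(P)|\ge N/24$.}

\emph{Proof of Claim 1.} A box system within $X$ that $S$ does not meet has volume at most $KN$. So $G_P$ satisfies the hypothesis of Lemma~\ref{lem:paths} with $\beta=6K$. Apply that lemma to two linear orders of $V$ in which $h$ is non-decreasing and ties are broken in opposite ways. This gives the first statement. Each leaf of $F\setminus F(P)$ or $W\setminus W(P)$ lies in at least $|H|/2\ge N/24$ bad pairs. Hence both sets have size $O(\lambda/N)$, which is at most $N/24$ if $c_0$ is large. \hfill$\diamond$
\end{description}

Let $\Gamma(P)$ be the graph on $Z$ in which $z$ and $z'$ are adjacent if $\{z,z',x\}\in S$ for some $x\in F(P)$.

\begin{description}
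\item[\emph{Claim 2:}] \emph{There is a set $P$ with $|Z\setminus P|\le144K/N$ that is a connected component of its own graph $\Gamma(P)$.}

\emph{Proof of Claim 2.} First let $P$ be arbitrary. Suppose that $Z$ is partitioned into non-empty sets $Z_1,Z_2$ with $|Z_1|\le|Z_2|$ and no edge of $\Gamma(P)$ between them. Then $S$ does not meet the box system $(F(P);Z_1,Z_2)$. Hence $(N/24)\,|Z_1|\,(N/6)\le KN$, that is, $|Z_1|\le144K/N$. For large $c_0$ this is less than $|Z|/3$.

If all components of $\Gamma(P)$ had size at most $2|Z|/3$, then some union of components would have size between $|Z|/3$ and $2|Z|/3$, which we have just excluded. So there is a component $\Phi(P)$ of size more than $2|Z|/3\ge N/6$, and it omits at most $144K/N$ leaves of $Z$.

If $P'\subseteq P$, then $F(P')\subseteq F(P)$, and $\Gamma(P')$ is a subgraph of $\Gamma(P)$. Since $\Phi(P')$ and $\Phi(P)$ intersect, it follows that $\Phi(P')\subseteq\Phi(P)$. Therefore the sequence $Z,\Phi(Z),\Phi(\Phi(Z)),\dots$ is decreasing and reaches a set with $P=\Phi(P)$. \hfill$\diamond$
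\end{description}

Fix this set $P$. For $y\in W(P)$ put
\[
A_y=P\cup\{x\in V: x\preceq_Py,\ h(x)<h(y)\},\qquad B_y=\{x\in V: x\preceq_Py,\ h(x)=h(y)\}.
\]

\begin{description}
\item[\emph{Claim 3:}] \emph{$\R_{A_y,B_y}\subseteq\cl(R)$.}

\emph{Proof of Claim 3.} By Lemma~\ref{lem:block}, it suffices to show that $A_y$ and $B_y$ induce connected subgraphs of $[R,A_y\cup B_y]$. We have $F(P)\subseteq A_y\cup B_y$. So by \eqref{eq:types}, every edge of $\Gamma(P)$ within $P$ is an edge of this Aho graph, and $P$ is connected in it.

Now let $x\preceq_Py$, and follow a path from $x$ to $y$ that witnesses this. All its vertices lie in $A_y\cup B_y$. A step from $u$ to $u'$ stems from a query $\{z,u,u'\}$ with $z\in P$. If $h(u)=h(u')$, then the answer is $\rt{uu'|z}$, and $u$ is adjacent to $u'$ in the Aho graph. If $h(u)<h(u')$, then the answer is $\rt{uz|u'}$, and $u$ is adjacent to $z$.

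If $x\in B_y$, then all steps are of the first kind and connect $x$ to $y$ within $B_y$. If $x\in A_y$, then the steps up to and including the first one of the second kind connect $x$ to $P$ within $A_y$. \hfill$\diamond$
\end{description}

Finally, consider a $3$-set $\{x,x',y\}\subseteq X$ that is not contained in a part, where $y$ has the largest value of $h$. Then $y\in W$, and $h$ is not constant on the $3$-set. If $y\in W(P)$ and $x,x'\in A_y\cup B_y$, then the $3$-set meets both $A_y$ and $B_y$, and it is determined by Claim~3. Hence, if it is undetermined, it contains a leaf of $(W\setminus W(P))\cup(Z\setminus P)$ or a $P$-bad pair. By Claims~1 and~2, there are $O(\lambda/N)\cdot N^2+O(\lambda)\cdot N=O(\lambda N)$ such $3$-sets.
\end{proof}

\begin{theorem}\label{thm:closure}
If $S$ is $K$-piercing, then $|U(T[S])|=O(Kn\log^4n)$ for every tree $T$ on $L$.
\end{theorem}
\begin{proof}
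Apply Lemma~\ref{lem:step} to $L$, and then recursively to all parts with at least two leaves. The recursion has depth $O(\log n)$, and the sets at each depth are disjoint. Every $3$-set is split at some step, and the steps at one depth split $O(Kn\log^3n)$ undetermined $3$-sets in total.
\end{proof}

\section{Deterministic Reconstruction in Rounds}\label{sec:det}

A piercing family may be much larger than the number of queries we can afford. However, its determined members need not be asked, since omitting them does not change the closure. This leads to Algorithm~\ref{alg:det}.

\begin{algorithm}[htbp]
\caption{\texttt{Deterministic Reconstruction}}\label{alg:det}
\begin{algorithmic}[1]
\Require A leaf set $L$, a number $k$ of rounds and a parameter $M$;
\Ensure The unknown tree $T$;
\State $R\gets\emptyset$;
\For{$t=1,\dots,k-1$}
\If{$|U(R)|>M$}
\State choose $S$ as in Lemma~\ref{lem:piercing} for $U=U(R)$ and $p=M/|U(R)|$;
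\State ask $S\cap U(R)$ and add the answers to $R$;
\EndIf
\EndFor
\State ask $U(R)$ and add the answers to $R$;
\State \Return the unique tree that displays $R$;
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:detup}
For a suitable $M=O(n^{1+2/k}\log^5n)$, Algorithm~\ref{alg:det} recovers $T$ in $k$ rounds with at most $2kM$ queries. The implied constant does not depend on $k$.
\end{lemma}
\begin{proof}
After the last round no $3$-set is undetermined, so the output is $T$. Each earlier round asks at most $2M$ queries. Consider such a round, and let $R$ and $R'$ be the sets of answers before and after it. The triples of $T$ on $S\setminus U(R)$ lie in $\cl(R)$. Hence every tree that displays $R'$ displays $T[S]$, and $U(R')\subseteq U(T[S])$. By Theorem~\ref{thm:closure},
\[
|U(R')|\le\theta\,|U(R)|/M,\qquad\text{where }\theta=c\,n\log^5n
\]
for an absolute constant $c\ge1$. Let $M=(n^3\theta^{k-1})^{1/k}\le c\,n^{1+2/k}\log^5n$. Either $|U(R)|\le M$ holds at some earlier point, or $k-1$ reductions yield $|U(R)|\le n^3(\theta/M)^{k-1}=M$. In both cases the last round asks at most $M$ queries.
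\end{proof}

The following adversary shows that the exponent cannot be improved.

\begin{lemma}\label{lem:adv}
Let $b\ge1$ be an integer, and consider a deterministic $k$-round algorithm that asks at most $M$ queries. The queries can be answered so that the following holds. There is a tree that displays all answers and has at most $b^k$ disjoint clusters, of total size at least $n-M/b^2$, whose subtrees can be changed arbitrarily without affecting any answer.
\end{lemma}
\begin{proof}
We maintain a tree in which the subtrees on certain disjoint \emph{free} clusters are still unspecified. All answers given so far will be correct for every completion. Initially, $L$ is the only free cluster.

Suppose that a round has $m$ queries. A random colouring of $L$ with $b$ colours makes each query monochromatic with probability $1/b^2$. Fix a colouring with at most $m/b^2$ monochromatic queries, and mark one leaf in each of them. Divide every free cluster into its marked leaves and the non-empty colour classes of its unmarked leaves, and fix any binary tree on these pieces. The colour classes become the new free clusters.

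No query of the round lies within a new free cluster, so its answer is the same for all completions. The number of free clusters grows by a factor of at most $b$, and their union loses at most $m/b^2$ leaves.
\end{proof}

\begin{theorem}\label{thm:det}
For all $n\ge4$ and $k\ge1$,
\[
\tfrac n2\big\lfloor(n/4)^{1/k}\big\rfloor^2\ \le\ \Qd_k(n)\ =\ O\big(k\,n^{1+2/k}\log^5n\big).
\]
\end{theorem}
\begin{proof}
The upper bound is Lemma~\ref{lem:detup}. For the lower bound, apply Lemma~\ref{lem:adv} with $b=\lfloor(n/4)^{1/k}\rfloor$. If $M<nb^2/2$, then the free clusters contain more than $n/2\ge2b^k$ leaves. One of them has at least three leaves, and so two distinct trees display all answers.
\end{proof}

\section{Randomized Reconstruction in Rounds}\label{sec:rand}

A randomized algorithm can locate leaves relative to a random sample, and it can spend more queries per leaf on the sample than on the rest. We first describe the best use of this freedom by a recursion. We then show that the recursion governs both the upper and the lower bound. In this section $k$ is fixed, and implied constants may depend on $k$.

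\subsection{The Exponents}

The functions $\varphi_t$ defined below have the following meaning. With $t$ rounds and $O(M)$ queries, a sample of $M^\sigma$ leaves can be located in the tree on a subsample of $M^{\varphi_t(\sigma)}$ leaves.

\begin{definition}\label{def:phi}
Let $\nu_0=0$ and $\varphi_0(\sigma)=0$ for $\sigma\in[0,1]$. Given $\varphi_t$, put
\[
I_t(g)=2g-\varphi_t(g),\qquad J_t(\sigma)=\varphi_t(\sigma)+1-\sigma,\qquad
\varphi_{t+1}(\sigma)=\min\{\sigma,\ I_t^{-1}(J_t(\sigma))\},
\]
and let $\nu_{t+1}$ be the solution of $3\sigma-2\varphi_t(\sigma)=1$. For $k\geq1$ put $\mu_k=1/\nu_k$.
\end{definition}

\begin{lemma}\label{lem:phi}
These objects are well defined, and $\nu_t<\nu_{t+1}<1$. The function $\varphi_t$ is continuous, is the identity on $[0,\nu_t]$, and is non-increasing on $[\nu_t,1]$ with $\varphi_t(1)=0$. Moreover, for $\sigma\in[0,1]$ and $g=\varphi_{t+1}(\sigma)$ we have
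\begin{gather}
\varphi_t(\sigma)\le\varphi_t(g)\le g\le\sigma,\label{eq:nested}\\
\sigma+2g-\varphi_t(\sigma)-\varphi_t(g)\le1,\quad\text{with equality if }\sigma\ge\nu_{t+1}.\label{eq:budget}
\end{gather}
\end{lemma}
\begin{proof}
Assume that $\varphi_t$ has the stated shape and that $\nu_t<1$. Then $I_t$ is continuous and strictly increasing from $0$ to $2$, and it is the identity on $[0,\nu_t]$. The function $J_t$ equals $1$ on $[0,\nu_t]$ and then decreases to $0$. So $I_t(\sigma)=J_t(\sigma)$ has a unique solution, which is $\nu_{t+1}$ and lies in $(\nu_t,1)$. The minimum that defines $\varphi_{t+1}(\sigma)$ is attained by the first term for $\sigma\le\nu_{t+1}$ and by the second for $\sigma\ge\nu_{t+1}$. This gives the shape of $\varphi_{t+1}$ and \eqref{eq:budget}.

In \eqref{eq:nested}, only the first inequality needs an argument. It is trivial if $g=\sigma$, and it follows from monotonicity if $g\ge\nu_t$. Otherwise $\varphi_t(g)=g=I_t(g)=J_t(\sigma)\ge\varphi_t(\sigma)$.
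\end{proof}

\begin{lemma}\label{lem:values}
The numbers $\nu_1,\dots,\nu_7$ are $\frac13,\frac12,\frac{13}{21},\frac{39}{55},\frac79,\frac{473}{573},\frac{2895}{3383}$, and $\nu_k=1-\frac1k$ for all $k\ge8$.
\end{lemma}
\begin{proof}
The table lists the linear pieces that we need. Each piece of $\varphi_{t+1}$ is verified by substituting it into $I_t(\varphi_{t+1}(\sigma))=J_t(\sigma)$, using the preceding row and $\varphi_t(g)=g$ for $g\le\nu_t$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|lll}
\varphi_1&\frac{1-\sigma}2\text{ on }[\frac13,1]\\
\varphi_2&\frac{4-3\sigma}5\text{ on }[\frac12,\frac79]&\frac{3(1-\sigma)}2\text{ on }[\frac79,1]\\
\varphi_3&\frac{13-8\sigma}{13}\text{ on }[\frac{13}{21},\frac79]&\frac{33-25\sigma}{26}\text{ on }[\frac79,\frac45]&\frac{5(1-\sigma)}2\text{ on }[\frac45,1]\\
\varphi_4&\frac{39-21\sigma}{34}\text{ on }[\frac{39}{55},\frac79]&\frac{5-3\sigma}4\text{ on }[\frac79,\frac45]&\frac{7(1-\sigma)}2\text{ on }[\frac{121}{147},1]\\
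\varphi_5&\frac{231-119\sigma}{178}\text{ on }[\frac79,\frac45]&\frac{192-153\sigma}{89}\text{ on }[\frac{121}{147},\frac{139}{165}]&\frac{9(1-\sigma)}2\text{ on }[\frac{139}{165},1]\\
\varphi_6&\frac{1210-979\sigma}{475}\text{ on }[\frac{17}{20},\frac{85}{99}]
\end{array}
\]
The stated value of $\nu_{t+1}$ solves $3\sigma-2\varphi_t(\sigma)=1$ for $t=0,\dots,6$. For $t=5$ it lies on the second listed piece, and for the other $t\geq1$ on the first.

Now let $k\ge8$, and use induction on $k$. We first check that
\begin{equation}\label{eq:room}
(t+\tfrac12)/k\le\nu_t\qquad\text{for }1\le t\le k-2.
\end{equation}
For $t\le6$ we have $(t+\frac12)/8\le\nu_t$. For $t=7$ we have $k\ge9$ and $\frac56\le\nu_7$. For $t\ge8$ we have $(t+\frac12)/(t+2)\le1-\frac1t=\nu_t$.

Put $\sigma=1-\frac1k$, so that $\varphi_1(\sigma)=\frac1{2k}$. If $t\le k-2$ and $\varphi_t(\sigma)=(t-\frac12)/k$, then $J_t(\sigma)=(t+\frac12)/k$. This is at most $\sigma$, and it is at most $\nu_t$ by \eqref{eq:room}. Hence $\varphi_{t+1}(\sigma)=(t+\frac12)/k$. Thus $\varphi_{k-1}(\sigma)=(k-\frac32)/k$ and $3\sigma-2\varphi_{k-1}(\sigma)=1$, that is, $\nu_k=\sigma$.
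\end{proof}

\subsection{The Upper Bound}

In this subsection every tree has an additional \emph{top edge} above its root. Let $\emptyset\ne\Lambda\subseteq L$ and $x\notin\Lambda$. The tree $T|(\Lambda\cup\{x\})$ arises from $T|\Lambda$ by subdividing one edge $e$ and adding $x$ as a child of the new vertex. We say that $x$ \emph{attaches} to $e$.

\begin{definition}
Let $\emptyset\neq\Lambda\subseteq X\subseteq L$, and let $R$ be the current set of answers. We say that $X$ is \emph{placed on} $\Lambda$ if no $3$-subset of $X$ with at least two leaves in $\Lambda$ belongs to $U(R)$.
\end{definition}

In this case the algorithm knows $T|\Lambda$ and the edge to which each $x\in X\setminus\Lambda$ attaches. Every set is placed on each of its singletons, and $T$ is known once $L$ is placed on itself.

\begin{lemma}\label{lem:moment}
Let $\Lambda$ be a uniformly random subset of size $m\ge1$ of a set $\Lambda'$ of $m'$ leaves. For an edge $e$ of $T|\Lambda$, let $n_e$ be the number of leaves of $\Lambda'\setminus\Lambda$ that attach to $e$. For every fixed integer $r\ge1$,
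\[\E\sum_e(1+n_e)^r=O\big(m\,(m'/m)^r\big).\]
\end{lemma}
\begin{proof}
Order $\Lambda'$ from left to right in a fixed plane drawing of $T|\Lambda'$. The set $\Lambda$ cuts this order into $m+1$ possibly empty gaps. The leaves that attach to $e$ form the difference of two nested clusters of $T|\Lambda'$, and hence at most two intervals, each within a gap. So $\sum_en_e^r$ is at most $2^{r-1}$ times the sum of the $r$-th powers of the gap lengths. All gap lengths have the same distribution, and the first is at least $j$ with probability at most $(1-m/m')^j$. Its $r$-th moment is therefore $O((m'/m)^r)$. Since $T|\Lambda$ has $2m-1$ edges, the statement follows.
\end{proof}

\begin{lemma}\label{lem:place}
Let $\Lambda_0\subseteq\Lambda_1\subseteq\Lambda_2\subseteq X$ be the initial segments of fixed sizes $1\le m_0\le m_1\le m_2\le m_3$ of a uniformly random order of $L$. Assume that $X$ has been placed on $\Lambda_0$ and that $\Lambda_2$ has been placed on $\Lambda_1$. Then one further round places $X$ on $\Lambda_2$, with an expected number of $O\big(m_3m_2^2/(m_0m_1)\big)$ queries.
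\end{lemma}
\begin{proof}
For each edge $e$ of $T|\Lambda_1$, with lower end $v$, we choose up to three \emph{anchors} in $\Lambda_1$. The first is a leaf $a$ below $v$, where $a=v$ if $v$ is a leaf. If $v$ is an inner vertex, the second is a leaf $a'$ such that $v$ is the lowest common ancestor of $a$ and $a'$. If $e$ is not the top edge, the third is a leaf $b$ below the sibling of $v$. A leaf $x\notin\Lambda_1$ attaches to $e$ if and only if $T$ displays $\rt{aa'|x}$ and $\rt{ax|b}$, where a condition is omitted if its anchor does not exist. Let $C_e$ consist of the anchors of $e$ and the leaves of $\Lambda_2\setminus\Lambda_1$ that attach to $e$.

The tree $T|\Lambda_1$ arises from $T|\Lambda_0$ by subdividing edges and hanging subtrees on the new vertices. Thus each edge $e$ of $T|\Lambda_1$ lies \emph{over} a unique edge $\bar e$ of $T|\Lambda_0$, namely the edge of which it is a piece or on which its subtree was hung. A leaf that attaches to $e$ also attaches to $\bar e$. If $j$ leaves of $\Lambda_1\setminus\Lambda_0$ attach to an edge, then $2j+1$ edges lie over it.

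For every $x\in X\setminus\Lambda_1$ and every edge $e$ such that $x$ attaches to $\bar e$, we ask all queries $\{x,y,z\}$ with $y,z\in C_e\setminus\{x\}$. By assumption, the algorithm knows which queries these are.

The queries with anchors reveal the edge of $T|\Lambda_1$ to which each $x\in X\setminus\Lambda_1$ attaches. Now fix $x\in X$. Given $T|\Lambda_1$ and the attachments, the tree $T|(\Lambda_2\cup\{x\})$ is determined once we know, for each $e$, the tree on the first anchor of $e$ and the leaves of $(\Lambda_2\cup\{x\})\setminus\Lambda_1$ that attach to $e$. All $3$-subsets of this set have been asked. Hence $X$ is placed on $\Lambda_2$.

It remains to count. For an edge $f$ of $T|\Lambda_0$, let $N_f$ be the number of leaves of $X\setminus\Lambda_0$ that attach to $f$, and let $d_f$ be the number of edges over $f$. Put
\[
\alpha_e=|C_e|\,m_1/m_2,\qquad\beta_f=N_f\,m_0/m_3,\qquad\gamma_f=d_f\,m_0/m_1 .
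\]
The number of queries is at most $\sum_e|C_e|^2N_{\bar e}=(m_2/m_1)^2(m_3/m_0)\sum_e\alpha_e^2\beta_{\bar e}$. Furthermore,
\[
\sum_e\alpha_e^2\beta_{\bar e}\ \le\ \sum_e\alpha_e^3+\frac{m_1}{m_0}\sum_f\gamma_f\beta_f^3\ \le\ \sum_e\alpha_e^3+\frac{m_1}{m_0}\sum_f(\gamma_f^4+\beta_f^4).
\]
Apply Lemma~\ref{lem:moment} to $\Lambda_1\subseteq\Lambda_2$, to $\Lambda_0\subseteq\Lambda_1$ and to $\Lambda_0\subseteq X$. It shows that the right-hand side has expectation $O(m_1)$.
\end{proof}

\begin{lemma}\label{lem:randup}
There is a $k$-round algorithm that always recovers $T$ and asks $O(n^{\mu_k})$ queries in expectation.
\end{lemma}
\begin{proof}
Put $M=n^{\mu_k}$ and order $L$ at random. For $0\le\sigma\le\nu_k$, let $\Lambda(\sigma)$ consist of the first $\lceil M^\sigma\rceil$ leaves. So $\Lambda(0)$ is a singleton and $\Lambda(\nu_k)=L$. Define $\Sigma_k=\{\nu_k\}$ and $\Sigma_t=\Sigma_{t+1}\cup\varphi_{t+1}(\Sigma_{t+1})$ for $0\le t<k$. These sets have at most $2^k$ elements.

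We ensure that after $t$ rounds, $\Lambda(\sigma)$ is placed on $\Lambda(\varphi_t(\sigma))$ for all $\sigma\in\Sigma_t$. This is trivial for $t=0$. In round $t+1$, for each $\sigma\in\Sigma_{t+1}$ and $g=\varphi_{t+1}(\sigma)$, we apply Lemma~\ref{lem:place} to
\[\Lambda(\varphi_t(\sigma))\subseteq\Lambda(\varphi_t(g))\subseteq\Lambda(g)\subseteq\Lambda(\sigma).\]
The inclusions hold by \eqref{eq:nested}, and the assumptions of the lemma hold since $\sigma,g\in\Sigma_t$. By \eqref{eq:budget}, each application costs $O(M)$ queries in expectation. Since $\varphi_k(\nu_k)=\nu_k$, the set $L$ is placed on itself after $k$ rounds.
\end{proof}

To illustrate this, let $k=3$. The first round places $L$ on $n^{4/13}$ leaves, and it also places the first $n^{9/13}$ leaves on $n^{6/13}$ leaves. The second round places $L$ on $n^{9/13}$ leaves, and the third round places $L$ on itself. Each of these four steps costs $O(n^{21/13})$ queries.

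\subsection{The Lower Bound}

Give each leaf $x$ an independent, uniformly random infinite binary string $w(x)$. Let $T$ be the tree whose clusters are the non-empty sets of the form $\{x:w(x)\text{ begins with }u\}$, where $u$ is a finite word. Almost surely, this is a binary tree on $L$. By averaging, it suffices to bound the success probability of deterministic algorithms on this random tree.

The \emph{depth} of a query is the length of the longest common prefix of its three strings. When a query of depth $d$ is asked, we reveal the first $d+1$ bits of each of the three strings. These bits determine the answer, so this can only help the algorithm. Let $\delta_t(x)$ be the number of bits of $w(x)$ revealed in the first $t$ rounds. Thus $\delta_t(x)>h$ if and only if $x$ has occurred in a query of depth at least $h$. Changing unrevealed bits does not change the course of these rounds. Hence, conditioned on this course, the unrevealed bits are independent and uniform.

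An algorithm may concentrate its queries on a few clusters and learn much about them. We therefore discard a small fraction of the clusters and count the leaves in the remaining ones.

\begin{definition}
Let $\Omega$ be a set of binary words of length $h$. A leaf $x$ is \emph{$(t,h,\Omega)$-exposed} if $\delta_t(x)>h$ and the prefix of $w(x)$ of length $h$ is not in $\Omega$.
\end{definition}

\begin{lemma}\label{lem:exposed}
For all $t\ge0$, $\sigma\in[\nu_t,1]$ and $\varepsilon>0$, there is an integer $c\ge0$ with the following property. Consider any $n$, any $M\ge1$ and any deterministic algorithm that asks at most $M$ queries, and put $h=\lceil\varphi_t(\sigma)\log M\rceil+c$. There is a set $\Omega$ of words of length $h$, depending on the strings, such that $\E|\Omega|\le\varepsilon2^h$ and the expected number of $(t,h,\Omega)$-exposed leaves is at most $2^cM^\sigma$.
\end{lemma}
\begin{proof}
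For $t=0$ take $c=0$ and $\Omega=\emptyset$. We now prove the statement for $t+1$ and $\sigma\ge\nu_{t+1}$. Let $g=\varphi_{t+1}(\sigma)$.

Apply the induction hypothesis to $(t,\sigma,\varepsilon/3)$. This gives $c_1,h_1,\Omega_1$ and a set $E_1$ of exposed leaves. If $g\ge\nu_t$, apply it also to $(t,g,\varepsilon/3)$, which gives $c_2,h_2,\Omega_2,E_2$. If $g<\nu_t$, put $c_2=0$ and $\Omega_2=E_2=\emptyset$. Choose $c$ such that
\[2^{c_2-c}\le\varepsilon/3\qquad\text{and}\qquad 2^c\ge2^{c_1}+3\cdot2^{c_1+c_2+2},\]
and let $h=\lceil g\log M\rceil+c$. By \eqref{eq:nested} we have $h_1\le h$, and also $h_2\le h$ if $h_2$ is defined.

Let $\Omega$ consist of the words of length $h$ that extend a word of $\Omega_1\cup\Omega_2$ or are a prefix of $w(y)$ for some $y\in E_2$. Since $2^h\ge2^cM^g$, we obtain
\[\E|\Omega|\le\tfrac23\varepsilon2^h+2^{c_2}M^g\le\varepsilon2^h.\]

Let $x\notin E_1$ be $(t+1,h,\Omega)$-exposed. No prefix of $w(x)$ lies in $\Omega_1$, so $\delta_t(x)\le h_1\le h$. Hence $x$ occurs in a query $\{x,y,z\}$ of round $t+1$ that has depth at least $h$. Suppose that $g\ge\nu_t$. The strings $w(x)$ and $w(y)$ have the same prefix of length $h$, and this prefix is not in $\Omega$. So $y\notin E_2$, and no prefix of $w(y)$ lies in $\Omega_2$. Therefore $\delta_t(y)\le h_2$, and likewise $\delta_t(z)\le h_2$.

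Call a query $\{x,y,z\}$ of round $t+1$ with a distinguished leaf $x$ a \emph{candidate} if $\delta_t(x)\le h_1$ and, in the case $g\ge\nu_t$, also $\delta_t(y),\delta_t(z)\le h_2$. We have shown that the number of exposed leaves outside $E_1$ is at most the number of candidates of depth at least $h$. There are at most $3M$ candidates, and they are determined by the first $t$ rounds. Condition on these rounds, and consider one candidate.

If $g\ge\nu_t$, then depth at least $h$ requires $h-h_1$ unrevealed bits of $w(x)$ and $h-h_2$ unrevealed bits of $w(y)$ to agree with $w(z)$. This has probability $2^{h_1+h_2-2h}$. If $g<\nu_t$, then $\varphi_t(g)=g$, and the bits of $w(x)$ alone give the bound $2^{h_1-h}$. In both cases the probability is at most
\[2^{c_1+c_2+2}M^{\varphi_t(\sigma)+\varphi_t(g)-2g}=2^{c_1+c_2+2}M^{\sigma-1},\]
by the equality in \eqref{eq:budget}. So the expected number of exposed leaves is at most
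\[2^{c_1}M^\sigma+3M\cdot2^{c_1+c_2+2}M^{\sigma-1}\le2^cM^\sigma.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:rand}
For every fixed $k\ge1$ we have $\Qr_k(n)=\Theta(n^{\mu_k})$. Here $\mu_1,\dots,\mu_7$ are $3,2,\frac{21}{13},\frac{55}{39},\frac97,\frac{573}{473},\frac{3383}{2895}$, and $\mu_k=\frac k{k-1}$ for $k\ge8$.
\end{theorem}
\begin{proof}
The values are those of Lemma~\ref{lem:values}, and the upper bound follows from Lemma~\ref{lem:randup}.

For the lower bound, consider a deterministic $k$-round algorithm with at most $M$ queries. Apply Lemma~\ref{lem:exposed} with $t=k$, $\sigma=\nu_k$ and $\varepsilon=1/200$. Since $\varphi_k(\nu_k)=\nu_k$, we have $2^cM^{\nu_k}\le2^h\le2^{c+1}M^{\nu_k}$. Assume that $n\ge100\cdot2^h$.

For a word $u$ of length $h$, let $n_u$ be the number of strings that begin with $u$. Then $\E\sum_un_u^2\le n+n^2/2^h\le2n^2/2^h$. By the Cauchy--Schwarz inequality,
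\[\E\sum_{u\in\Omega}n_u\le\Big(\E|\Omega|\cdot\E\sum_un_u^2\Big)^{1/2}\le n\sqrt{2\varepsilon}=n/10.\]
So the expected number of leaves with $\delta_k(x)>h$ is at most $n/10+2^h\le0.11\,n$. With probability at least $3/4$, more than $n/2$ leaves therefore satisfy $\delta_k(x)\le h$.

In this case, reveal the first $h$ bits of all these leaves. Since $n/2>2\cdot2^h$, three of them have the same prefix of length $h$. Their remaining bits are independent and uniform, so each of the three possible triples on them has conditional probability $1/3$. The output of the algorithm is already fixed at this point. Hence it equals $T$ with probability at most $1/4+1/3<2/3$ overall.

Thus success probability $2/3$ requires $n<100\cdot2^{c+1}M^{\nu_k}$, that is, $M=\Omega(n^{\mu_k})$.
\end{proof}

\section{Further Results}\label{sec:further}

\subsection{Approximate Reconstruction in One Round}

Theorem~\ref{thm:closure} determines how much a single batch of queries can be guaranteed to reveal, up to a polylogarithmic factor.

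\begin{cor}
Let $n\le m\le\binom n3$. There is a family $S$ of at most $m$ queries with $|U(T[S])|=O(n^4\log^5n/m)$ for every tree $T$. Conversely, there is a constant $c>0$ such that, if $m\le cn^3$, then for every family $S$ of at most $m$ queries some tree satisfies $|U(T[S])|=\Omega(n^4/m)$.
\end{cor}
\begin{proof}
For the first statement, apply Lemma~\ref{lem:piercing} to the family of all $3$-sets with $p=m/(2\binom n3)$, and then Theorem~\ref{thm:closure}. For the second, apply Lemma~\ref{lem:adv} with $k=1$ and $b=\lceil\sqrt{2m/n}\,\rceil$. If $c$ is small, then $b\le n/8$. At least $n/2$ leaves lie in at most $b$ free clusters, and every $3$-subset of a free cluster is undetermined. By convexity there are $\Omega(n^3/b^2)=\Omega(n^4/m)$ of them.
\end{proof}

\subsection{Rounds for Nearly Linear Cost}

The constants in Theorem~\ref{thm:det} do not depend on $k$, so we may let $k$ grow with $n$.

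\begin{cor}
A deterministic algorithm can recover $T$ with $O(n\log^8n)$ queries in $\lceil\log n/\log\log n\rceil$ rounds. Every deterministic algorithm with $n(\log n)^{O(1)}$ queries needs $\Omega(\log n/\log\log n)$ rounds.
\end{cor}
\begin{proof}
For $k=\lceil\log n/\log\log n\rceil$ we have $n^{2/k}\le\log^2n$. Conversely, the lower bound in Theorem~\ref{thm:det} forces $(n/4)^{1/k}\le(\log n)^{O(1)}$.
\end{proof}

\subsection{Quartets}

For an unrooted binary tree, a \emph{quartet query} returns the restriction of the tree to four given leaves.

\begin{cor}
Up to constant factors, Theorems~\ref{thm:det} and~\ref{thm:rand} also hold for the reconstruction of unrooted binary trees from quartet queries.
\end{cor}
\begin{proof}
Unrooted binary trees on $L\cup\{\rho\}$ correspond bijectively to rooted binary trees on $L$: delete $\rho$ and take its neighbour as the root. The triple $\rt{ab|c}$ corresponds to the quartet $ab|c\rho$, so a triple query is simulated by one quartet query. A quartet on four leaves of $L$ is determined by the four triples on these leaves, so a quartet query is simulated by at most four triple queries. Neither simulation changes the number of rounds.
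\end{proof}

\section{Conclusion and Outlook}\label{sec:end}

We have determined the exponent of the number of triple or quartet queries needed to recover a binary tree in any fixed number of rounds, both with and without randomization. On the deterministic side, the main step was to show that the blocks $\R_{A,B}$ cover almost all triples of a tree, even if $R$ answers a sparse family of queries chosen before the tree. On the randomized side, a single recursion describes both an algorithm based on nested samples and the limit of what any algorithm can learn about a random tree.

Two points remain open in the deterministic case. First, for fixed $k\ge2$ the bounds of Theorem~\ref{thm:det} differ by a factor of order $\log^5n$, and we do not know the correct power of the logarithm. Second, Algorithm~\ref{alg:det} is efficient only in the number of queries, since it finds its piercing families by exhaustive search. An explicit construction of such families would be of interest. It is also natural to ask how the exponents change for non-binary trees of bounded degree, or when some answers are wrong.

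\end{document}
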